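# A short proof of the Belavin–Drinfeld trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Belavin–Drinfeld trichotomy in the strong form due to Abedin, which covers formal solutions in two variables, gives explicit normal forms, and reads the type from a cubic curve. A Liouville principle for formal series shows that the squared Killing norm of an $r$-matrix is essentially a Weierstrass function. The $r$-matrix then satisfies two linear differential equations, and these give the theorem.

## 1. The theorem

Let $\mathfrak g$ be a simple complex Lie algebra of dimension $d$, with Killing form $\kappa$, orthonormal basis $e_1,\dots,e_d$ and Casimir element $\gamma=\sum e_i\otimes e_i$. Identify $\mathfrak g\otimes\mathfrak g$ with $\operatorname{End}\mathfrak g$ by $(a\otimes b)c=\kappa(b,c)a$. Then $\gamma=1$, the flip of tensor factors is the adjoint $t\mapsto t^*$, and $(A\otimes B)t=AtB^*$. Automorphisms satisfy $\varphi^*=\varphi^{-1}$, and derivations satisfy $D^*=-D$.

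A *formal $r$-matrix* is a series
$$r(x,y)=\frac{\lambda(y)\gamma}{x-y}+r_+(x,y),\qquad \lambda\in\mathbb C[[y]]^\times,\quad r_+\in(\mathfrak g\otimes\mathfrak g)[[x,y]],\tag{1}$$
that satisfies the classical Yang–Baxter equation
$$[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]=0.\tag{2}$$
Here $r^{ij}$ is $r(x_i,x_j)$ placed in the factors $i,j$. After clearing denominators, (2) is an identity of power series, so we may permute its variables.

Call $r$ *normalized* if $\lambda=1$. The substitution $r(w(x),w(y))$, where $w'=\lambda(w)$ and $w(0)=0$, normalizes any $r$. A *gauge transformation* is a $\mathbb C[[z]]$-linear automorphism $\varphi$ of the Lie algebra $\mathfrak g[[z]]$. It acts on normalized formal $r$-matrices by $r\mapsto\varphi(x)r(x,y)\varphi(y)^{-1}$.

Put $K=\mathbb C((z))$. Expand $r=\sum_{k\ge0}r_k(x)y^k$ using $(x-y)^{-1}=\sum x^{-k-1}y^k$, and define
$$W=\sum_{k\ge 0} r_k(z)\,\mathfrak g\subset\mathfrak g((z)),\qquad \mathcal O=\{f\in K: fW\subset W,\ \operatorname{res}f=0\}.$$
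A gauge transformation replaces $W$ by $\varphi W$, so it does not change $\mathcal O$.

**Theorem.** *Let $r$ be a normalized formal $r$-matrix. Then $\mathcal O=\mathbb C[\wp,\wp']$ for a possibly degenerate Weierstrass function $\wp$, with $\wp'^2=4\wp^3-g_2\wp-g_3$. Let $X$ be the projective cubic with this equation, and let $\Lambda$ be the group of periods of $\wp$.*

*The series $r$ is gauge equivalent to the expansion of a non-degenerate solution $\varrho(x-y)$ of (2), where $\varrho$ is meromorphic on $\mathbb C$ and has the following form.*

**(E)** *If $X$ is smooth, then $\varrho$ is $n\Lambda$-periodic for some $n\geq1$, hence elliptic.*

**(T)** *If $X$ is nodal, then $\Lambda=(2\pi i/c)\mathbb Z$ for some $c\ne0$, and there is $\sigma\in\operatorname{Aut}\mathfrak g$ of finite order $m$ such that*
$$\varrho(z)=\frac{c}{e^{cz}-1}\sum_{k=0}^{m-1}e^{kcz/m}\gamma_k+\sum_{j\in\mathbb Z}t_je^{jcz/m}.$$
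*Here $\gamma_k$ is the projection onto the eigenspace $\mathfrak g_k=\ker(\sigma-e^{2\pi ik/m})$, the last sum is finite, and $t_j\in\mathfrak g_j\otimes\mathfrak g_{-j}$.*

**(R)** *If $X$ is cuspidal, then $\varrho(z)-\gamma/z$ is a polynomial.*

*Conversely, suppose $r$ is gauge equivalent to the expansion of a meromorphic function $\rho(x,y)$ that is elliptic in both variables, rational in $e^{cx},e^{cy}$ for some $c\neq0$, or rational in $x,y$. Then $X$ is smooth, nodal or cuspidal, respectively.*

### Comparison with Abedin's statement

This contains Theorem D of [A] in its precise form [A, §4.3].

* The curve of [A, §3.2] completes $\operatorname{Spec}O'$, where $O'$ is a unital algebra with $O'W\subset W$. It has arithmetic genus one, and $dz$ generates its dualizing sheaf. The residue theorem gives $O'\subset\mathcal O$. Both $\mathbb C[[z]]+O'$ and $\mathbb C[[z]]+\mathcal O$ have codimension one in $K$, and $\mathcal O\cap\mathbb C[[z]]=\mathbb C$. Hence $O'=\mathcal O$, and that curve is our $X$.
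* In (T), a dilation makes $c=1$, as in [A, §4.4]. At $z=x-y$, the last sum is then $t(e^{x/m},e^{y/m})$, with $t$ in the tensor square of the twisted loop algebra $\bigoplus_j\mathfrak g_ju^j$.
* The equivalences of [A] also include $r\mapsto\nu(y)r(w(x),w(y))$. Between normalized formal $r$-matrices these are only dilations, since normalization forces $\nu=w'$ and skew-symmetry (Lemma 1) forces $\nu$ to be constant. Dilations do not change the type.

### Previous proofs, and what is new

The trichotomy for meromorphic solutions is due to Belavin and Drinfeld [BD1, BD2]. They read (2) as an algebraic addition theorem, pass to a commutative algebraic group and quasi-abelian functions of several variables, and then reduce to one variable. Kierans and Kreussler [KK] gave a coordinate-free account.

Abedin [A] gave an independent proof, which covers formal solutions and produces $X$. It uses Ostapenko's theorem on multipliers [O] (proved with central polynomials), sheaves of Lie algebras, Riemann–Roch and Serre duality, étale local triviality, Pianzola's classification of torsors, GAGA and Grauert's Oka principle.

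What is new here is the proof, specifically Lemma 3 and its consequence, the linear equations (6) and (7). These replace both the addition theorem and the sheaf theory. Besides basic Lie theory and complex analysis, we use only three facts:

* Burnside's theorem: an irreducible set of complex matrices generates the full matrix algebra.
* Every pair $(g_2,g_3)$ belongs to a Weierstrass function.
* A linear algebraic group has finitely many components.

Several ingredients are known, and we prove them again. Lemma 1 is from [BD1, BD2], and Lemma 2 goes back to Cherednik [C]. Absorbing traces into alternating expressions is Razmyslov's device from the theory of polynomial identities [R]. The use of $W=W^\perp$ to produce multipliers occurs in [A]. The treatment of the monodromy group in cases (E) and (T) follows ideas of [BD1].

Sections 2–6 prove the theorem. Section 7 contains two complements.

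## 2. Two standard lemmas

Let $r$ be a normalized formal $r$-matrix. For any $\mathfrak g$-valued $a$, invariance of $\gamma$ gives
$$[a(x)\otimes1+1\otimes a(y),\,r(x,y)]=\Big[\frac{a(x)-a(y)}{x-y}\otimes1,\gamma\Big]+[a(x)\otimes1+1\otimes a(y),\,r_+(x,y)].\tag{3}$$
In particular, this expression has no pole at $x=y$.

**Lemma 1.** *We have $r(x,y)=-r(y,x)^*$, and $r$ is gauge equivalent to a series $s(x-y)$.*

*Proof.* Exchange the indices $1,2$ in (2) and add the result to (2). This gives $[r^{12}+r^{21},r^{13}+r^{23}]=0$. Multiply by $x_2-x_3$ and put $x_3=x_2$ to get $[r^{12}+r^{21},\gamma^{23}]=0$. Since $\mathfrak g$ has no centre, $r^{12}+r^{21}=0$.

Let $\beta:\mathfrak g\otimes\mathfrak g\to\mathfrak g$ be the bracket, and put $h(x)=\beta(r_+(x,x))$. The operator $\sum(\operatorname{ad}e_i)^2$ is a scalar of trace $d$, so it is $1$. Hence putting $y=x$ in (3) and applying $\beta$ gives $a'-[h,a]$.

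Write (2) as $[r^{13}+r^{23},r^{12}]=[r^{13},r^{23}]$. Put $x_1=x_2=x$ and $x_3=y$, and apply $\beta\otimes1$. We obtain
$$\partial_xr-[h(x)\otimes1,r]=q(r),\qquad\text{where}\quad q\Big(\sum u_i\otimes v_i\Big)=\sum_{i,j}[u_i,u_j]\otimes[v_i,v_j].$$
The map $q$ is even and commutes with the flip. Exchanging $x,y$ and flipping therefore gives $-\partial_yr+[1\otimes h(y),r]=q(r)$. Subtracting,
$$(\partial_x+\partial_y)r=[h(x)\otimes1+1\otimes h(y),\,r].$$

Let $\psi\in(\operatorname{End}\mathfrak g)[[z]]$ solve $\psi'=(\operatorname{ad}h)\psi$ with $\psi(0)=1$. It is a gauge transformation, because $\psi[a,b]$ and $[\psi a,\psi b]$ solve the same initial value problem for $a,b\in\mathfrak g$. The transform of $r$ by $\psi^{-1}$ is killed by $\partial_x+\partial_y$, so it depends only on $x-y$. ∎

**Lemma 2.** *The space $W$ is a Lie subalgebra, and $\mathfrak g((z))=\mathfrak g[[z]]\oplus W$. Moreover $W=W^\perp$ for the form $\operatorname{res}\kappa(a,b)$.*

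*Proof.* Write $r_+=\sum c_{lk}x^ly^k$. Then $r_k(z)=z^{-k-1}+\sum_lc_{lk}z^l$, which gives the direct sum.

Expand (2), written as $[r^{12},r^{13}]=-[r^{12}+r^{13},r^{23}]$, in powers of $x_2,x_3$:
$$\sum_{k,l,i,j}[r_ke_i,r_le_j](x_1)\otimes x_2^ke_i\otimes x_3^le_j=-\sum_{k,i}r_k(x_1)e_i\otimes[x_2^ke_i\otimes1+1\otimes x_3^ke_i,\ r(x_2,x_3)].$$
By (3), the last bracket is a power series of order at least $k-1$. Comparing coefficients expresses each $[r_ke_i,r_le_j]$ as a finite sum of elements of $W$.

For $a,b\in\mathfrak g$ we have
$$\operatorname{res}\kappa(r_ka,r_lb)=\kappa\big(a,(c_{kl}+c_{lk}^*)b\big).\tag{4}$$
Thus $W\subset W^\perp$ is equivalent to the skew-symmetry of Lemma 1. An element of $W^\perp\cap\mathfrak g[[z]]$ is orthogonal to both $W$ and $\mathfrak g[[z]]$, so it is zero. Hence $W=W^\perp$. ∎

## 3. A Liouville principle

Let $E$ be the $\mathbb C$-algebra of $K$-linear operators $T$ on $\mathfrak g((z))$ with $TW\subset W$. Let $R\subset K$ be the $\mathbb C$-algebra generated by their traces. It contains $\kappa(a,b)=\operatorname{tr}(\operatorname{ad}a\operatorname{ad}b)$ for all $a,b\in W$. It also contains every $f\in K$ with $fW\subset W$, since $f=\operatorname{tr}(f\cdot1)/d$.

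**Lemma 3.** *An element of $R$ without a pole is constant: $R\cap\mathbb C[[z]]=\mathbb C$.*

*Proof.* The matrix $r_0=z^{-1}+\cdots$ is invertible over $K$, so $W$ spans $\mathfrak g((z))$ over $K$. The $K$-span of $E$ is therefore an algebra containing $\operatorname{ad}\mathfrak g$. By Burnside's theorem it is all of $\operatorname{End}_K\mathfrak g((z))$.

Let $I\subset K$ be the $\mathbb C$-span of the determinants $\det(a_1,\dots,a_d)$ with $a_i\in W$, taken in the basis $(e_i)$. Then $I\ne0$. Also $RI\subset I$, because
$$\operatorname{tr}(T)\det(a_1,\dots,a_d)=\sum_i\det(a_1,\dots,Ta_i,\dots,a_d).$$

We claim that $Iv\subset W$ for some nonzero $v\in\mathfrak g((z))$. For $K$-linear operators $T_1,\dots,T_d$ and $b\in\mathfrak g((z))$, we have
$$\sum_{\pi\in S_d}\operatorname{sgn}(\pi)\operatorname{ad}(T_1a_{\pi(1)})\cdots\operatorname{ad}(T_da_{\pi(d)})\,b=\det(a_1,\dots,a_d)\,v\tag{5}$$
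with $v$ independent of the $a_i$, since the left side is $K$-multilinear and alternating in them. The vector $v$ is $K$-multilinear in $T_1,\dots,T_d,b$.

It is not identically zero. Indeed, choose $h\in\mathfrak g$ with $\kappa(h,h)\ne0$, so that $\operatorname{ad}h$ is not nilpotent. Taking $a_j=e_j$ and $T_ie_j=\delta_{ij}h$ gives $v=(\operatorname{ad}h)^db$. By multilinearity and the first paragraph, $v\neq0$ for some $T_i\in E$ and $b\in W$. For this choice, (5) proves the claim.

Now let $f\in R\cap\mathbb C[[z]]$ and $0\ne\delta\in I$. For large $n$,
$$(f-f(0))^n\,\delta v\in W\cap\mathfrak g[[z]]=0.$$
Hence $f=f(0)$. ∎

## 4. The Weierstrass function and two linear equations

By Lemma 1 we may assume that $r=s(x-y)$, where
$$s(z)=z^{-1}+s_0+s_1z+s_2z^2+\cdots,\qquad s(z)^*=-s(-z).$$
Then $W=\sum_ks^{(k)}(z)\,\mathfrak g$ is closed under $d/dz$.

Let $P$ be the $\mathbb C$-span of $1$ and all $\kappa(a,b)$ with $a,b\in W$. It lies in $R$ and is closed under $d/dz$. By Lemma 2, its elements have residue zero. It contains
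$$\frac1d\sum_i\kappa(se_i,se_i)=\frac1d\operatorname{tr}(s^*s)=-\frac1d\operatorname{tr}\big(s(-z)s(z)\big),$$
an even series with leading term $z^{-2}$. Subtract its constant term and write the result as
$$\wp=z^{-2}+\frac{g_2}{20}z^2+\frac{g_3}{28}z^4+\cdots\in P.$$

The classical argument now applies. The series $\wp'^2-4\wp^3+g_2\wp+g_3$ lies in $R$ and has no pole or constant term. By Lemma 3 it vanishes.

Differentiating gives $\wp''=6\wp^2-g_2/2$. For $n>4$, this expresses $(n-4)(n+3)$ times the coefficient of $z^n$ through earlier coefficients. So $\wp$ is determined by $g_2,g_3$, and it is the Laurent series of the classical function with these invariants:

| $X$ | $\wp(z)$ | $\Lambda$ |
|---|---|---|
| smooth: $g_2^3\ne27g_3^2$ | elliptic | a lattice of rank 2 |
| nodal: $g_2=c^4/12,\ g_3=-c^6/216,\ c\neq0$ | $\dfrac{c^2}{12}+\dfrac{c^2}{4\sinh^2(cz/2)}$ | $(2\pi i/c)\mathbb Z$ |
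| cuspidal: $g_2=g_3=0$ | $z^{-2}$ | $0$ |

In each case $\Lambda$ is also the set of poles of $\wp$.

**Proposition 4.** *We have $P=\mathbb C[\wp,\wp']=\mathcal O$. Moreover*
$$s'=s\,\Omega\tag{6}$$
*for a matrix $\Omega$ with entries in $\mathbb C(\wp,\wp')$, and*
$$s''-2s's_0+2ss_1=2\wp s.\tag{7}$$

*Proof.* An element of $P$ has no residue, so it has the same principal part as a linear combination of $\wp,\wp',\wp'',\dots$. The difference is constant by Lemma 3. Thus $P$ is spanned by $1,\wp,\wp',\wp'',\dots$.

The algebra $\mathbb C[\wp,\wp']=\mathbb C[\wp]+\mathbb C[\wp]\wp'$ is closed under $d/dz$, so it contains $P$. Its elements have residue zero, since the first summand consists of even series and the second of derivatives. For $f\in\mathbb C[\wp,\wp']$ and $a,b\in W$, it follows that $\operatorname{res}\kappa(fa,b)=\operatorname{res}\big(f\kappa(a,b)\big)=0$. So $fW\subset W^\perp=W$, and $f\in\mathcal O$. Finally, elements of $\mathcal O$ lie in $R$ and have no residue, so the argument of the first paragraph gives $\mathcal O\subset P$.

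The entries of $s^*s$ and $s^*s'$ are $\kappa(se_i,se_j)$ and $\kappa(se_i,s'e_j)$, which lie in $P$. So (6) holds with $\Omega=(s^*s)^{-1}s^*s'$.

Both sides of (7) map $\mathfrak g$ into $W$. Both have principal part $2z^{-3}+2s_0z^{-2}+2s_1z^{-1}$. They are equal because $W\cap\mathfrak g[[z]]=0$. ∎

## 5. Convergence and monodromy

We shall use the following fact several times. If $t,u$ solve (6) and $\det u\not\equiv0$, then $(tu^{-1})'=0$, so $t=Cu$ for a constant matrix $C$.

**Proposition 5.** *The series $s$ is the expansion of a meromorphic function on $\mathbb C$ that is holomorphic outside $\Lambda$. There is a homomorphism $\omega\mapsto\Phi_\omega$ from $\Lambda$ to $\operatorname{Aut}\mathfrak g$ with*
$$s(z+\omega)=\Phi_\omega s(z)=s(z)\Phi_\omega.$$

*Proof.* The invertible power series $u=zs$ satisfies $u'=u(\Omega+z^{-1})$. The coefficient $\Omega+z^{-1}$ is meromorphic, and it has no pole at $0$ because it equals $u^{-1}u'$. By Cauchy's theorem on linear differential equations, $u$ converges.

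Next, every $z_0\in\mathbb C$ is the centre of a disc in which each germ of a common solution of (6) and (7) extends meromorphically to the whole disc.

* If $z_0\notin\Lambda$, equation (7) has holomorphic coefficients near $z_0$, so the germ extends holomorphically.
* If $z_0\in\Lambda$, then $s(z-z_0)$ solves (6) near $z_0$, because $\Omega$ is $\Lambda$-periodic. The germ therefore equals $Cs(z-z_0)$.

So $s$ continues along every path, and the monodromy theorem gives the first assertion.

For $\omega\in\Lambda$, the function $s(z+\omega)$ solves (6), so $s(z+\omega)=\Phi_\omega s(z)$. This defines a homomorphism $\Lambda\to GL(\mathfrak g)$. Differentiating shows that $a(z+\omega)=\Phi_\omega a(z)$ for all $a\in W$. Apply this to $a$, $b$ and $[a,b]\in W$ to get
$$\Phi_\omega[a(z),b(z)]=[\Phi_\omega a(z),\Phi_\omega b(z)].$$
Where $s(z)$ is invertible, the values $a(z)$ fill $\mathfrak g$. Hence $\Phi_\omega\in\operatorname{Aut}\mathfrak g$. Finally,
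$$s(z+\omega)=-s(-z-\omega)^*=-\big(\Phi_\omega^{-1}s(-z)\big)^*=s(z)\Phi_\omega.\qquad∎$$

## 6. Proof of the theorem

In each case we find a derivation $D$ of $\mathfrak g$ commuting with all $s(z)$, and put $\varrho(z)=e^{-zD}s(z)$. Then
$$\varrho(x-y)=e^{-xD}s(x-y)e^{yD}$$
is a gauge transform of $r$. It solves (2) globally by the identity theorem. It is non-degenerate (generically invertible) because $z\varrho(z)\to1$ as $z\to0$.

Let $H\subset\operatorname{Aut}\mathfrak g$ be the Zariski closure of $\{\Phi_\omega\}$. It is commutative, commutes with all $s(z)$, and has finitely many components. Its Lie algebra consists of derivations of $\mathfrak g$, all of which are inner.

### (E) The smooth case

Suppose $\operatorname{ad}v\in\operatorname{Lie}H$. Since $H$ is commutative, $\Phi_\omega v=v$ for all $\omega$. Thus $s(z)v$ is $\Lambda$-periodic and holomorphic outside $\Lambda$. Its residue at $0$ is $v$, so $v=0$ by the residue theorem. Hence $H$ is finite. Take $D=0$ and $n=|H|$.

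### (T) The nodal case

Replacing $s(z)$ by $c^{-1}s(z/c)$, we may assume $c=1$. Some power $\Phi_{2\pi i}^n$, with $n\ge1$, lies in the identity component of $H$. The exponential map of a connected commutative Lie group is onto, so $\Phi_{2\pi i}^n=e^{2\pi inD}$ for some $D\in\operatorname{Lie}H$. Then $\sigma=\Phi_{2\pi i}e^{-2\pi iD}$ has finite order $m$, and
$$\varrho(z+2\pi i)=\sigma\varrho(z)=\varrho(z)\sigma.\tag{8}$$

The function $\varrho_\sigma(z)=(e^z-1)^{-1}\sum_{k=0}^{m-1}e^{kz/m}\gamma_k$ also satisfies (8). Like $\varrho$, it is holomorphic outside $\Lambda$ and has principal part $1/z$ at $0$. So $t=\varrho-\varrho_\sigma$ is entire and $2\pi im$-periodic, and we can write
$$t=\sum_{j\in\mathbb Z}t_je^{jz/m}.$$

The coefficients of (7) are bounded on the half-strips $|\operatorname{Re}z|\ge1$, $0\le\operatorname{Im}z\le2\pi m$. Gronwall's inequality along horizontal lines bounds $s$, and hence $t$, by $Ce^{C|\operatorname{Re}z|}$ there. By Cauchy's estimates, only finitely many $t_j$ are nonzero.

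By (8), $\sigma t_j=t_j\sigma=e^{2\pi ij/m}t_j$. Since $(1\otimes\sigma)t_j=t_j\sigma^{-1}$, this says that $t_j\in\mathfrak g_j\otimes\mathfrak g_{-j}$.

### (R) The cuspidal case

Here $\wp=z^{-2}$. The constant term of (7) gives $s_0s_1=s_1s_0$. Hence the operators
$$Lf=f''-2f's_0+2fs_1,\qquad Nf=f'-fs_0$$
commute. They also satisfy $L(zf)=zLf+2Nf$. For $u=zs$, equation (7) becomes $zLu=2Nu$. Applying $L$ gives $zL^2u+2NLu=2LNu$, so $L^2u=0$.

This is a monic linear system with constant coefficients. Therefore $s$ is a finite sum
$$s(z)=\sum_\mu e^{\mu z}p_\mu(z),\qquad p_\mu\in z^{-1}(\operatorname{End}\mathfrak g)[z].$$

Let $\theta$ be the derivation of the ring $\bigoplus_{\mu\in\mathbb C}\mathbb C(z)e^{\mu z}$ that multiplies the $\mu$-th summand by $\mu$. It is $\mathbb C(z)$-linear and commutes with $d/dz$. Since $\Omega$ is rational, $\theta s$ solves (6). So $\theta s=Ds$ for a constant matrix $D$, that is, $Dp_\mu=\mu p_\mu$.

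It follows that $\theta a=Da$ for all $a\in W$. Applying this to $a$, $b$ and $[a,b]$, as in Proposition 5, shows that $D$ is a derivation of $\mathfrak g$.

Skew-symmetry gives $p_\mu(z)=-p_{-\mu}(-z)^*$. Since $D^*=-D$, we get
$$p_\mu(z)D=\big(Dp_{-\mu}(-z)\big)^*=\mu p_\mu(z).$$
So $D$ commutes with $s(z)$. Now $\varrho=e^{-zD}s=\sum_\mu p_\mu$ has residue $1$, so it is $1/z$ plus a polynomial.

### The converse

The series $\operatorname{tr}\big(r(z,0)^*r(z,0)\big)$ is unchanged by gauge transformations. Hence
$$\wp(z)=\frac1d\operatorname{tr}\big(\rho(z,0)^*\rho(z,0)\big)+\text{const}.$$
So $\wp$ is elliptic, rational in $e^{cz}$, or rational whenever $\rho$ is. Its set of poles $\Lambda$ then has rank $2$, $1$ or $0$, respectively, and the table in Section 4 gives the type of $X$. This completes the proof. ∎

## 7. Two complements

### Meromorphic solutions

The classical trichotomy assumes non-degeneracy instead of the form (1). For completeness we prove the known reduction; compare [BD1], [KK] and [A, §4.1]. It needs one more classical fact: every automorphism of $\mathfrak g$ fixes a nonzero vector [J].

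**Proposition 6.** *Let $U\subset\mathbb C$ be open and connected. Let $r$ be a meromorphic solution of (2) on $U\times U$ with $\det r\not\equiv0$. Then $r$ has the form (1) near a generic point of the diagonal, taken as origin.*

*Proof.* Write $r_{ij}=r(x_i,x_j)\in\operatorname{End}\mathfrak g$. Pairing the last two factors of (2) with $a,b\in\mathfrak g$ gives
$$[r_{12}a,r_{13}b]=r_{12}[a,r_{23}b]-r_{13}[r_{23}^*a,b].\tag{9}$$

Suppose $r$ has a pole of order $k\ge1$ along the diagonal, with leading coefficient $\lambda(y)\in\operatorname{End}\mathfrak g$. Multiply (9) by $(x_1-x_2)^k$ and put $x_1=x_2$. Since $r_{23}$ is generically invertible, we get $[\lambda a,b]=\lambda[a,b]$ for all $a,b$. So $\lambda$ is scalar by Schur's lemma.

At a generic origin, $\lim_{\epsilon\to0}\epsilon^kr(\epsilon x,\epsilon y)=\lambda(0)(x-y)^{-k}$ is a nonzero solution of (9). This means $(x_1-x_3)^k=(x_1-x_2)^k+(x_2-x_3)^k$. Hence $k=1$, and $r$ has the form (1).

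It remains to exclude that $r$ has no pole along the diagonal. In that case choose a generic $y_0$, and put $T_x=r(x,y_0)$ and $T=T_{y_0}$. By (9),
$$[T_xa,T_xb]=T_x(a\circ b),\qquad a\circ b=[a,Tb]-[T^*a,b].$$
For generic $x,x'$, the map $T_xT_{x'}^{-1}$ is thus an automorphism and has determinant $\pm1$. So $(\det T_x)^2$ is a nonzero constant, and $T$ is invertible.

Consequently $a\circ b=T^{-1}[Ta,Tb]$ is antisymmetric. This says that $S=T+T^*$ satisfies $[Sa,b]=[a,Sb]$. Then $\kappa(S[a,b],c)=\kappa(a,[b,Sc])=\kappa([a,Sb],c)$, so $S$ is a scalar $\epsilon$ by Schur's lemma. For $B=T^{-1}$ we obtain
$$B[a,b]=[Ba,b]+[a,Bb]-\epsilon[Ba,Bb].$$
If $\epsilon=0$, then $B$ is an invertible derivation, although every $\operatorname{ad}v$ is singular. If $\epsilon\ne0$, then $1-\epsilon B=-T^*T^{-1}$ is an automorphism with no nonzero fixed vector. Both are impossible. ∎

For such $r$, the normalizing substitution and the gauge transformation of Lemma 1 solve analytic differential equations, so they converge. If $r=s(x-y)$ from the start, then $\lambda$ is constant and Sections 4–6 apply directly to $s/\lambda$. Thus $s$ itself extends meromorphically to $\mathbb C$, and $e^{-zD}s(z)$ is elliptic, trigonometric or rational. This is the trichotomy of [BD1].

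### The genus bound for generalized $r$-matrices

Lemma 3 also gives Theorem A of [A], in the form proved in [A, §§3.1–3.2]. Theorems B and C of [A], on the geometric $r$-matrix, are neither used nor reproved here.

Let $\mathfrak g$ be central simple over a field $F$ of characteristic $0$, and put $K=F((z))$. A *generalized $r$-matrix* has the form (1) and satisfies (2) with the last $r^{23}$ replaced by $-r^{32}$. Define $W$ as before, and let $M=\{f\in K:fW\subset W\}$.

**Proposition 7.** *Every unital subalgebra of finite codimension in $M$ defines a curve of geometric genus at most one. If the genus is one, then $M$ defines a smooth Weierstrass cubic, and $r$ is skew-symmetric after a change of variable and a rescaling. If $r$ is skew-symmetric, some such subalgebra defines a Weierstrass cubic.*

*Proof.* Dividing $r$ by $\lambda(y)$ preserves both $W$ and the equation, and makes $r^{23}+r^{32}$ a power series. The proofs of the first sentence of Lemma 2, of (4) and of Lemma 3 then apply over $F$, with dual bases in place of an orthonormal basis.

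The space $V=\{a\in W:Ra\subset W\}$ contains $Iv\ne0$ and is $E$-stable. It therefore contains a $K$-basis $a_1,\dots,a_d$ of $\mathfrak g((z))$. Put $\Delta=\det(\kappa(a_i,a_j))\in R\setminus\{0\}$. Cramer's rule gives $\Delta W\subset\sum Ra_i\subset V$, so
$$\Delta R\subset M\subset R.$$

The series $\kappa(a,b)$, for $a,b\in W$, realize every pole order $\ge2$. Together with Lemma 3, this shows that $\Delta R$ has finite codimension in $R$. So all the subalgebras in question have the same fraction field as $R$.

If $R$ contains an element $u$ with a simple pole, Lemma 3 gives $R=F[u]$. Otherwise it shows that $R$ is generated by elements of pole orders $2$ and $3$, subject to a Weierstrass relation. This proves the genus bound.

In the second case, $F[[z]]+R$ is a hyperplane in $K$ not containing $z^{-1}$. It is therefore the kernel of $f\mapsto\operatorname{res}(f\eta)$ for a unit $\eta\in F[[z]]$. Change the variable so that $\eta\,dz$ becomes $dz$, and divide again by $\lambda(y)$. Now all elements of $R$ have residue zero. So $W$ is isotropic, $r$ is skew-symmetric by (4), and $RW\subset W^\perp=W$. Thus $M=R$. A cubic of geometric genus one is smooth, which proves the second assertion.

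A skew-symmetric $r$ solves (2), and we may normalize it by a change of variable. Lemmas 1–3 and the algebraic part of Section 4 hold over $F$, so we can take $\mathcal O=F[\wp,\wp']$. ∎

## References

[A] R. Abedin, *Geometrization of solutions of the generalized classical Yang–Baxter equation and a new proof of the Belavin–Drinfeld trichotomy*, arXiv:2107.10722.

[BD1] A. A. Belavin and V. G. Drinfeld, *Solutions of the classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 16 (1982), 159–180.

[BD2] A. A. Belavin and V. G. Drinfeld, *The classical Yang–Baxter equation for simple Lie algebras*, Funct. Anal. Appl. 17 (1983), 220–221.

[C] I. V. Cherednik, *Bäcklund–Darboux transformation for classical Yang–Baxter bundles*, Funct. Anal. Appl. 17 (1983).

[J] N. Jacobson, *A note on automorphisms of Lie algebras*, Pacific J. Math. 12 (1962), 303–315.

[KK] L. Kierans and B. Kreussler, *The Belavin–Drinfeld theorem on non-degenerate solutions of the classical Yang–Baxter equation*, J. Phys. Conf. Ser. 346 (2012).

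[O] V. Ostapenko, *Endomorphisms of lattices of a Lie algebra over formal power series field*, C. R. Acad. Sci. Paris Sér. I Math. 315 (1992).

[R] Yu. P. Razmyslov, *Identities of Algebras and Their Representations*, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.
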